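# MÖBIUS BANDS AND TRANSLATION NUMBERS IN SMALL CANCELLATION GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short elementary proof of I. Kapovich's theorem that C(4)-T(4)-P, C(3)-T(6)-P and C(6)-P groups are strongly translation discrete. An Euler characteristic count on the Möbius band, the same for all three classes, shows that squaring an element doubles the length of its conjugacy class up to an additive constant. The theorem follows by iteration. The proof uses no CAT(0) geometry, no automatic structures and no description of geodesics.

## 0. INTRODUCTION.

Translation numbers, which go back to S. Gersten and H. Short [GS1], measure how fast the powers of a group element grow in a word metric.

**Definition.** Let $X=X^{-1}$ be a finite generating set of a group $G$, and let $l_X$ be the word length. The **translation number** of $g\in G$ is $\tau_X(g)=\lim_{n\to\infty} l_X(g^n)/n$.

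The limit exists by subadditivity and depends only on the conjugacy class of $g$. We have $\tau_X(g)\le l_X(g)$ and $\tau_X(g^n)=|n|\tau_X(g)$. A change of generating set changes $\tau_X$ by at most a bounded factor, so the following notion from [K] does not depend on $X$.

**Definition.** The group $G$ is **strongly translation discrete** if

(i) for every real $r$, only finitely many conjugacy classes have $\tau_X\le r$;

(ii) every element of infinite order has $\tau_X>0$.

Throughout, $(p,q)$ is one of the pairs $(4,4)$, $(3,6)$, $(6,3)$, so that $1/p+1/q=1/2$. The condition T(3) is vacuous. As in [K], presentations are finite. Our aim is a simpler proof of the main theorem of [K].

**Theorem 0.1** (Kapovich). *A group with a C(4)-T(4)-P, C(3)-T(6)-P or C(6)-P presentation is strongly translation discrete.*

After deleting superfluous generators we may assume that all relators have length at least $p$ (see section 1). We then prove the following more precise statement.

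**Theorem 0.2.** *Let $G=\langle S\mid R\rangle$ be a C(p)-T(q)-P presentation whose relators have lengths between $p$ and $\rho$. Put $Y=S\cup S^{-1}$, and let $\|g\|$ be the least $Y$-length of a conjugate of $g$. Then*

(a) *$\|g\|-2\rho\le\tau_Y(g)\le\|g\|$ for all $g\in G$;*

(b) *there is an integer $\lambda\geq 1$ such that $\tau_Y(g)\ge 1/\lambda$ for all $g\ne1$.*

Part (a) gives (i) and part (b) gives (ii), so Theorem 0.1 follows. We also recover Theorems 0.4 and 0.5 of [K].

**Corollary 0.3.** *Let $G$ be as in Theorem 0.1. Given a word $w$ and an integer $n\ge1$, one can decide whether $w$ is an $n$-th power in $G$. If $w\neq1$ in $G$, then there is a largest such $n$, and one can compute it.*

We do not treat the finer results of [K, Theorem 0.7] on presentations in which all relators have length exactly $p$.

The idea of the proof is this. A shortest loop representing $g^2$ bounds a Möbius band whose core represents $g$. Since the band has Euler characteristic zero, peeling off its outer layer of faces does not lengthen the boundary. A smallest band must therefore be too thin to peel. Cutting it across divides its boundary into two paths, each of which closes up to a loop representing $g$. This gives $\|g^2\|\ge 2\|g\|-2\rho$, and we apply this inequality to $g,g^2,g^4,\dots$

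There are two proofs of Theorem 0.1 in [K]. The first makes the universal cover of the presentation complex into a CAT(0) space and studies axes. It rests on the existence of geodesics in polyhedral complexes, the link criterion and the Cartan–Hadamard theorem (see [BH]). Axes can now be replaced by the short barycentre argument of C. Abbott, M. Hagen, H. Petyt and A. Zalloum [AHPZ, section 2], but a space with barycentres must still be constructed. The second proof uses the biautomatic structures of [GS2], and analyses geodesic words and their powers separately for square and triangular presentations. Our proof of Theorems 0.1 and 0.2 needs only van Kampen's lemma and elementary topology of surfaces.

The tools we use are classical. Diagrams on surfaces were applied to quadratic equations by P. Schupp [Sch], L. Comerford [Com] and M. Culler [Cu]; see also [DF] for squares in hyperbolic groups. Peeling off a boundary layer is the method by which R. Lyndon and P. Schupp solved the word and conjugacy problems for C(p)-T(q) groups [LS, Chapter V], and our count is a Möbius band version of theirs. Subdivision into triangles and squares appears in [GS2], and F. Haglund [H] uses subdivision to improve the behaviour of combinatorial translation length. What we add is the doubling inequality obtained from the Möbius band, and its application to translation numbers.

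## 1. Definitions and preliminary facts

**Small cancellation conditions and links.**

Let $R$ be a set of nonempty cyclically reduced words, closed under inversion and cyclic permutation. A *piece* is a nonempty common initial segment of two different words of $R$. The conditions are as follows.

- C(p): no word of $R$ is a product of fewer than $p$ pieces.
- T(q): for $3\le k<q$ there is no cyclic sequence $r_1,\dots,r_k\in R$ such that, for every $i$, we have $r_{i+1}\ne r_i^{-1}$ and there is cancellation in $r_ir_{i+1}$.
- P: pieces have length one, and no word of $R$ is a proper power.

In our 2-complexes the 2-cells are polygons attached along edge loops. The *link* of a vertex $x$ is the graph with a vertex for each half-edge at $x$ and an edge for each corner of a polygon at $x$.

**Definition.** A **$(p,q)$-complex** is a finite connected 2-complex in which every 2-cell has at least $p$ sides and no link has a cycle of length less than $q$. Loops and double edges count as cycles.

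Let $K$ be the standard complex of a C(p)-T(q)-P presentation, with one 2-cell for each relator up to inversion and cyclic permutation. No relator is a proper power, and no nontrivial element of a free group is conjugate to its inverse. So reading around a cell, from a given corner and in a given direction, is a bijection from the oriented edges of the link to $R$. The edge corresponding to $r$ joins the first letter of $r$ to the inverse of its last letter.

A relator of length less than $p$ contains a letter which is not a piece. The corresponding generator occurs only once in the boundaries of the cells. Deleting it together with its cell preserves the group and the three conditions. Thus we may assume that every cell has at least $p$ sides.

Then $K$ *is a $(p,q)$-complex*. Indeed, the link has no loop because relators are cyclically reduced. A double edge would give two different relators with the same first letter and the same last letter, hence a piece of length two. Cycles of length $k$ with $3\le k<q$ are excluded by T(q).

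For any connected 2-complex $K$ and $g\in\pi_1K$, let $\|g\|=\|g\|_K$ be the least length of an edge loop in the free homotopy class of $g$. For the standard complex this agrees with the notation of Theorem 0.2. Note that a loop in $K^{(1)}$ which crosses midpoints of edges $k$ times is homotopic to an edge loop of length $k$.

**Pictures.**

We use van Kampen diagrams in their dual form (see [R], [F]). A **picture** on a compact surface $M$ is a map $f\colon M\to K$ together with finitely many disjoint closed discs in the interior of $M$, called **faces**. On each face, $f$ is the characteristic map of a 2-cell. The rest of $M$ is mapped to $K^{(1)}$, transversely to the midpoints of the edges.

The preimage of the midpoints consists of finitely many disjoint **circles** and **arcs**, and the arcs end on faces or on $\partial M$. Each circle or arc has a product neighbourhood made of parallel copies on which $f$ is constant.

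A face $D$ mapped to a $d$-gon carries $d(D)=d$ ends of arcs, one for each side. They divide $\partial D$ into $d(D)$ **corners**. If we remove the interiors of the faces and cut along all arcs and circles, the components that remain are the **regions**. Each region is mapped into the union of the half-edges at one vertex of $K$.

In this language van Kampen's lemma says: *a loop in $K^{(1)}$ which is transverse to the midpoints and null-homotopic in $K$ extends to a picture on a disc.* Applied to the complex $K^{(1)}$, it shows that no faces are needed if the loop is null-homotopic in $K^{(1)}$.

We shall also use two facts about the Möbius band. A two-sided simple closed curve in it bounds a disc or a Möbius band. Cutting it along a simple arc with both ends on the boundary gives either a disc and a Möbius band, or a single rectangle in which two opposite sides are copies of the arc.

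## 2. Pictures on the Möbius band

**Proposition 2.1.** *Let $K$ be a $(p,q)$-complex whose 2-cells have at most $\rho$ sides. Then $\|g^2\|\ge2\|g\|-2\rho$ for every $g\in\pi_1K$.*

Call a picture on a Möbius band a **$g$-band** if its core, suitably oriented, is mapped to the free homotopy class of $g$. Its **length** is the number of ends of arcs on its boundary.

There is a $g$-band of length $\|g^2\|$. Indeed, a shortest edge loop $u$ in the class of $g^2$ is homotopic, relative to its base point, to $vv$ for some edge loop $v$ in the class of $g$. Take a picture on a triangle with sides $v,v,u^{-1}$ and glue the first two sides together.

Choose a $g$-band $M$ with least length $L$, then with fewest faces, then with fewest circles. Thus $L\le\|g^2\|$. Call a region **outer** if it meets $\partial M$, and **inner** otherwise. A corner is outer if it lies on an outer region, and a face is outer if it has an outer corner.

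The first lemma is the usual reduction of a diagram.

**Lemma 2.2.** *There are no circles in $M$, and every inner region which is a disc has at least $q$ corners.*

*Proof.* Changing the picture inside a disc gives another $g$-band, since the core can be moved off the disc. If a circle bounds a disc, we can make $f$ constant on a slightly larger disc. If it bounds a Möbius band, we can replace $M$ by a slightly smaller band inside that one. Both contradict minimality.

The corners of an inner disc region trace a nonempty closed path in a link. If there are fewer than $q$ of them, this path backtracks. So two consecutive corners are mapped to the same corner of the same 2-cell, and both ends of the arc $\alpha$ between them correspond to the same side of that cell. A face has only one end for each side, so $\alpha$ joins two different faces $D$ and $D'$.

A thin neighbourhood of $D\cup\alpha\cup D'$ is therefore a disc. Its boundary reads $ww^{-1}$, where $w$ is the path formed by the other sides of the cell. We can refill this disc without faces, contrary to minimality. $\square$

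For a set $\mathcal E$ of outer faces, let $e(\mathcal E)$ be the number of arcs with exactly one end on $\partial M\cup\bigcup_{D\in\mathcal E}D$.

**Lemma 2.3.** *Suppose that $L+2\rho<2\|g\|$. Then $e(\emptyset)\ge L$, and $e(\mathcal E)>L$ for every nonempty set $\mathcal E$ of outer faces.*

*Proof.* Join each $D\in\mathcal E$ to $\partial M$ by a simple path in an outer region. The paths can be chosen disjoint, one after another, since both sides of each path still reach $\partial M$. Remove from $M$ a thin neighbourhood of each of these faces together with its path. What remains is a $g$-band $M_{\mathcal E}$ of length $L+\sum_{D\in\mathcal E}d(D)$.

We claim that every arc $\alpha$ with both ends on $\partial M_{\mathcal E}$ separates $M_{\mathcal E}$. Suppose not, and let $\mathcal E'\subseteq\mathcal E$ consist of the faces, at most two, on which $\alpha$ ended in $M$. Then $\alpha$ also fails to separate the larger band $M_{\mathcal E'}$, whose length is at most $L+2\rho$. Cut this band along a parallel copy of $\alpha$. We get a rectangle, and $f$ is constant on two opposite sides. Each of the other two sides is mapped to a loop in the class of $g^{\pm1}$, and together they make up $\partial M_{\mathcal E'}$. Hence $2\|g\|\le L+2\rho$, a contradiction.

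So each such arc cuts off a disc. Remove these discs one after another, each with a thin neighbourhood of its arc, until no such arc is left. We obtain a $g$-band whose boundary meets only arcs counted by $e(\mathcal E)$, each at most once. If $\mathcal E\ne\emptyset$, it has fewer faces than $M$. The lemma now follows from the choice of $M$. $\square$

*Proof of Proposition 2.1.* Suppose the proposition fails for $g$. Then $L+2\rho<2\|g\|$, so Lemma 2.3 applies. From $e(\emptyset)\ge L$ we see that no arc has both ends on $\partial M$.

Let $\mathcal O$ be the set of all outer faces and put $m=|\mathcal O|$. If $m=0$, an outer region has no corners or arcs on its boundary. It is then all of $M$, which gives $\|g\|=0$, a contradiction. So $m>0$ and $e(\mathcal O)>L$. We shall show that, on the contrary, $e(\mathcal O)\le L$.

For $D\in\mathcal O$, let $b(D)$ be the number of arcs joining $D$ to $\partial M$. Then $\sum_{D\in\mathcal O} b(D)=L$. By Lemma 2.3,
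$$L<e(\{D\})\le \bigl(L-b(D)\bigr)+\bigl(d(D)-b(D)\bigr).$$
Thus $b(D)<d(D)/2$. As $d(D)\ge3$, we get $b(D)\le d(D)-2$.

Ends and corners alternate around $D$. So for $0<k<d(D)$, any $k$ ends are adjacent to at least $k+1$ corners, and any $k$ corners to at least $k+1$ ends. A corner adjacent to an arc running to $\partial M$ is outer. Hence $D$ has at least $b(D)+1$ outer corners; when $b(D)=0$ this is the definition of an outer face. In particular, $M$ has at least $L+m$ outer corners.

It also follows that at least $b(D)+2$ ends on $D$ are adjacent to outer corners. An arc with such an end borders an outer region, so its other end lies on $\partial M$ or on an outer face. Neither these arcs nor the arcs ending on $\partial M$ are counted by $e(\mathcal O)$. Therefore
$$e(\mathcal O)\le\sum_{D\in\mathcal O}\bigl(d(D)-b(D)-2\bigr)=\sum_{D\in\mathcal O}\bigl(d(D)-p\bigr)+(p-2)m-L. \tag{1}$$

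Now we use $\chi(M)=0$. Let $V$ be the number of faces and $c=\sum_D d(D)$ the number of corners, so that there are $(L+c)/2$ arcs. Removing a face lowers the Euler characteristic by one, and cutting along an arc raises it by one. So the Euler characteristics of the regions add up to $(L+c)/2-V$.

This sum is at most the number of regions which are discs. At most $L$ of those are outer (for $L=0$, because $M$ is not a disc). By Lemma 2.2, at most $(c-L-m)/q$ are inner. Thus
$$\frac{L+c}{2}-V\le L+\frac{c-L-m}{q}.$$
Multiplying by $2p$ and using $2p/q=p-2$, we get
$$2\sum_D\bigl(d(D)-p\bigr)+(p-2)m\le2L, \tag{2}$$
where the sum is over all faces. Since $d(D)\ge p$ for every face, (1) and (2) give $e(\mathcal O)\le L$. This contradiction proves the proposition. $\square$

**Corollary 2.4.** *In the situation of Proposition 2.1, $\|g^{2^k}\|\ge2^k(\|g\|-2\rho)$ for all $k\ge0$.*

*Proof.* The proposition says that the quantity $\|g\|-2\rho$ is at least doubled when $g$ is squared. $\square$

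## 3. Translation numbers

*Proof of Theorem 0.2.* Let $K$ be the standard complex of the presentation. By section 1 it is a $(p,q)$-complex.

(a) Corollary 2.4 gives $l_Y(g^{2^k})/2^k\ge\|g\|-2\rho$, and we let $k\to\infty$. The upper bound holds because $\tau_Y\le l_Y$ and $\tau_Y$ is invariant under conjugation.

(b) We apply the same corollary to a fine subdivision of $K$. First we make all cells triangles or all cells squares.

- If $(p,q)=(3,6)$, cut each cell into triangles by diagonals. This only subdivides edges of the link.
- If $(p,q)=(6,3)$, join the centre of each cell to its corners. Every edge of the old link is divided in two, and the new links are cycles of length at least $6$.
- If $(p,q)=(4,4)$, join the centre of each cell to the midpoints of its sides. The old link is unchanged, the link of a centre is a cycle of length at least $4$, and the link of a midpoint consists of two vertices joined by paths of length $2$.

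We now have a $(3,6)$-complex made of triangles or a $(4,4)$-complex made of squares. Divide each edge into $N$ equal parts, and each cell into $N^2$ triangles or squares in the standard way. The old links do not change. A new link is a cycle of length $6$ (respectively $4$), or consists of two vertices joined by paths of length $3$ (respectively $2$). So the result $K'$ is again a $(3,6)$- or $(4,4)$-complex.

The space $K$ is compact and locally contractible, so all loops of sufficiently small diameter are null-homotopic. Fix $N$ so large that every edge loop of length at most $8$ in $K'$ is null-homotopic. Let $\lambda$ be the number of edges of $K'$ in an edge of $K$. If $g\ne1$, then $\|g\|_{K'}\ge9$, and Corollary 2.4 with $\rho=4$ gives
$$\lambda\, l_Y(g^{2^k})\ge\|g^{2^k}\|_{K'}\ge2^k .$$
Hence $\tau_Y(g)\ge1/\lambda$. This proves Theorem 0.2, and with it Theorem 0.1. $\square$

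*Proof of Corollary 0.3.* We use the classical theorem that a group with a finite C(p)-T(q) presentation has solvable word and conjugacy problems [LS, Chapter V, §§6–7]. Take a presentation as in Theorem 0.2, and let $w$ be a word of length $\ell$ in $Y$.

If $x^n=w$, then $\tau_Y(x)\le\ell/n$, so $\|x\|\le\ell/n+2\rho$ by (a). Thus $w$ is an $n$-th power if and only if it is conjugate to $v^n$ for one of the finitely many words $v$ of length at most $\ell/n+2\rho$. This can be checked. If moreover $w\ne1$, then $x\ne1$, and (b) gives $n\le\lambda\ell$. So only finitely many $n$ need to be tried. $\square$

## 4. Open questions.

The argument suggests two questions which we have not settled.

**Question 1.** Suppose $G$ has a finite C(p)-T(q) presentation which does not satisfy P. Can the Möbius band argument be adapted to give $\|g^2\|\ge2\|g\|-C$ for a suitable finite generating set and a constant $C$?

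**Question 2.** Which biautomatic groups satisfy such an inequality for some finite generating set?

In a biautomatic group, elements of infinite order have positive translation numbers [GS1]. By the proof of Theorem 0.2(a), every group as in Question 2 is therefore strongly translation discrete.
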